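\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\parskip\smallskipamount
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\def\<#1>{\langle #1\rangle}
\def\dd#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Proof of the Guttmann--Jensen Polygon Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perimeter generating functions of punctured staircase polygons and of
three-choice polygons satisfy the differential equations of order eight that Guttmann and Jensen
guessed from series data. The proof gives an explicit formula in terms of binomial sums, as well as
closed forms for two asymptotic constants that were known only numerically.
\end{abstract}

\maketitle

\section{Introduction}

Two lattice paths with steps $\uparrow$ and $\rightarrow$ that start together, end together and do
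not meet in between form a staircase polygon. Such polygons are counted by the Catalan numbers.
The count becomes much harder if, at a vertex strictly between the two paths, we let a second pair
of paths begin. If the two new paths end by joining each other, we get a \emph{punctured} staircase
polygon~\cite{gjwe}. If the first of the four paths joins the second and the third joins the
fourth, we get an \emph{imperfect} staircase polygon~\cite{cgd}. No other contacts are allowed.
Counting up to translation, with $x$ marking half of the total perimeter, the generating functions are
\[
 P=x^8+12x^9+94x^{10}+604x^{11}+\cdots,\qquad Q=x^4+6x^5+29x^6+130x^7+\cdots,
\]
respectively. A \emph{three-choice} polygon is a closed self-avoiding walk that never turns right
after a horizontal step. With $s=\sqrt{1-4x}$, the generating function of these is
$R=2Q+2x/s-2x$, see~\cite{cgd,gj1}.

All three series are known to be D-finite, because they are multiple sums of determinants of
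binomial coefficients (Bousquet-M\'elou, see~\cite{gj1}, and~\cite{gj2}). Guttmann and Jensen
computed several hundred terms and fitted Fuchsian equations of order~8 to $R$~\cite{gj1} and to
$P$~\cite{gj2}. They left these equations as conjectures, since they had no usable bound on the
size of the true ones. Assis, van Hoeij and Maillard~\cite{ahm} solved the conjectured equations
in terms of ${}_2F_1$ functions. They also found that the solutions corresponding to $P$ and $Q$
add up to an algebraic function, and remarked that they had no combinatorial derivation of this.
A rigorous solution was available for a different model, in which the hole is rotated by
$90^\circ$ and the generating function is algebraic~\cite{jr}.

Our formula involves the elementary functions
\[
 \varphi_1=1-4x,\qquad \varphi_2=1-\frac{4x^3}{1-4x},\qquad \varphi_3=\frac{9-34x+14x^2}{s}
\]
and the three series
\begin{gather*}
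 F=\sum_{a,b\geq0}\binom{a+b}a^4x^{2a+2b},\qquad
 T=\sum_{a,b,j\geq0}\binom{a+b}a^3\binom{a+b+2j}{a+j}x^{2a+2b+j},\\
 W=\int_0^x\bigl((15-62t)F(t)-20(1-7t)T(t)\bigr)\,dt.
\end{gather*}

\begin{thm}\label{closed}
We have $P+Q=x^2(1-s)^2/(4s^2)$ and
$1080\,P=45\varphi_3-270\varphi_2-333\varphi_1+\Phi(F,T,W)$, where
\begin{align*}
 \Phi(F,T,W)={}&18(1-4x)W-40(1-4x)(1-x)(1-22x)(1+x+7x^2)T'\\
 &+120(4-35x+33x^2-229x^3+308x^4)T+63x^2(1-16x^2)(1+4x^2)F''\\
 &+(21-370x+1156x^2-8604x^3+15088x^4-27136x^5)F'\\
 &-2(101-597x+2235x^2-7322x^3+12792x^4)F.
\end{align*}
\end{thm}

\begin{thm}\label{conj}
The series $P$ and $R$ satisfy the equations of order~$8$ conjectured in~\cite{gj2} and~\cite{gj1}.
\end{thm}

\begin{thm}\label{asy}
Let $\Lambda=\gamma-6+\log\bigl(27(2-\sqrt3)\bigr)$, where $\gamma$ is Euler's constant. As $N\to\infty$,
\begin{align*}
 [x^N]P&=4^{N-3}\Bigl(1-\frac1{\sqrt{\pi N}}\Bigl(\frac{6\sqrt3}\pi(\log N+\Lambda)
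        +\frac{116}{3\pi}-\frac{11}3+o(1)\Bigr)\Bigr),\\
 [x^N]R&=\frac{4^{N-2}}{\sqrt{\pi N}}\Bigl(\frac{3\sqrt3}\pi(\log N+\Lambda)
        +\frac{58}{3\pi}+\frac{31}6+o(1)\Bigr).
\end{align*}
\end{thm}

The coefficients of $\log N$ were conjectured in~\cite{cgd,gj2}. The remaining terms identify the
constants $c_0=1.552103\ldots$ of~\cite{gj2} and $b_0=3.173275\ldots$ of~\cite{gj1}, which
Guttmann and Jensen computed to more than 100 digits without recognizing them.

The plan is to write $P$ as a double sum and to simplify it by creative
telescoping~\cite{z}. The certificate is short enough to be printed. Theorems~\ref{closed}
and~\ref{asy} use no enumeration data. For Theorem~\ref{conj} we derive from
Theorem~\ref{closed} the bound that was missing, and combine it with computations published
in~\cite{gj2,ahm}, which we quote in Section~\ref{proofconj}.

\section{Four Nonintersecting Paths}

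Throughout, $x$ is a small positive number, and
\[
 p=\tfrac12(1-s),\qquad q=\tfrac12(1+s),\qquad \lambda=p/q,\qquad z=x/s.
\]
Thus $p+q=1$, $pq=x$ and $\lambda=x(1+\lambda)^2$. As in~\cite{cgd,gj1,gj2}, we sweep the plane by
antidiagonals. The \emph{time} of a point is the sum of its coordinates, and each step of each path
has weight $\sqrt x$.

\subsection{Closing the paths}

The gap between the abscissae of two paths changes in one unit of time by $-1,0,0$ or~$1$.
Two paths with gap $g$ that run until they first meet therefore have total weight $\lambda^g$.
By time reversal, so do two paths that start together and reach the gap $g$ without meeting again.

Now let four paths with gaps $g_1,g_2,g_3$ run until two of them meet. These two stop, and the other
two continue until they meet as well. The total weight is $\lambda^{g_1+g_3}$. Indeed, this value is
correct as soon as one of the gaps is zero. It also satisfies the recurrence for one unit of time,
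because $x^2(2+\lambda+\lambda^{-1})^2=1$, and that recurrence determines a power series in~$x$
coefficient by coefficient.

Suppose that the second pair begins at distances $g_1,g_3\geq1$ from the old paths. The weight up to
this time is $\lambda^{g_1+g_3}$. The first steps of the new paths are forced, and each of the two
outer gaps stays the same or drops by one. Every way of closing the paths gives either a punctured or
an imperfect polygon, so
\[
 P+Q=\sum_{g_1,g_3\geq1}x^2(1+\lambda^{-1})^2\lambda^{2g_1+2g_3}
    =\Bigl(\frac{x\lambda}{1-\lambda}\Bigr)^2=\Bigl(\frac{xp}s\Bigr)^2.
\]
This is the first claim of Theorem~\ref{closed}, and it explains the relation observed in~\cite{ahm}.

\subsection{A determinant for each hole size}

For integers $a,b\geq0$, not both zero, we abbreviate
\[
 n=a+b,\quad d=a-b,\quad e=ab,\quad \delta=a-pn,\quad \varepsilon=b-pn,\quad
 c=\frac{(n-1)!}{a!\,b!},
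\]
and $\kappa=e/(n-1)$ if $n\geq2$. We also put
\[
 U(a,b)=c\,p^aq^b,\qquad I(a,b)=\sum_{k\geq a}\binom{n-1}kp^kq^{n-1-k},
\]
and $V(a,b)=U(b,a)$, $J(a,b)=I(b,a)$. Omitted arguments are $(a,b)$.
Let $E(a,b)$ be the generating function of the punctured polygons whose hole has width $a$ and height~$b$.

\begin{lemma}\label{det}
For $a,b\geq1$,
\begin{align*}
 E={}&s^2I^2J^2+h_1I^2JV+h_1(b,a)IJ^2U+h_2I^2V^2+h_2(b,a)J^2U^2\\
    &+h_3IJUV+h_4IUV^2+h_4(b,a)JU^2V-3e^2\kappa\,U^2V^2,
\end{align*}
where
\begin{align*}
 h_1&=2xzn+(\varepsilon-s)(aq^2+bp^2)-\kappa(\varepsilon+s+2z),&
 h_2&=\kappa\bigl(z^2+2(z+s)\delta+2nx-\delta^2\bigr),\\
 h_3&=\kappa\bigl(2z^2+(3n-1)s^2+4nx-5\delta\varepsilon\bigr),&
 h_4&=2e\kappa(2\delta-s-z).
\end{align*}
\end{lemma}

\begin{proof}
Let the hole run from $(0,0)$ to $(a,b)$. At time~$1$ the four paths have abscissae $-i,0,1,1+j$, and
at time $n-1$ they have abscissae $a-1-i',a-1,a,a+j'$, with $i,j,i',j'\geq1$. The earlier and later
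parts of the outer paths contribute $\lambda^{i+j+1}$ and $\lambda^{i'+j'+1}$. All other steps
contribute $x^{2n-2}$. By the Lindstr\"om--Gessel--Viennot lemma~\cite{gv}, the middle part is
counted by the determinant whose entry for start $u$ and end $a-1+v$ is $B_{v-u}$, where
$B_k=\binom{n-2}{a-1+k}$.

We let $i,j,i',j'$ start at~$0$, which only adds determinants with two equal rows or columns, and
move the four sums into the outer rows and columns. Put
\[
 B=B_0=\kappa c,\qquad \ell=\frac I{p^aq^b},\qquad r=\frac J{q^ap^b},\qquad
 L_k=\sum_{j\geq0}\lambda^jB_{k+j}.
\]
From $L_0+L_1=q\ell$ and $L_0=B+\lambda L_1$ we get $L_0=q(p\ell+B)$ and $L_1=q(q\ell-B)$.
Summing the relation $(a+j)B_{j+1}=(b-1-j)B_j$ against $\lambda^j$ gives
\[
 \sum_{j\geq0}(j+1)\lambda^jB_{j+1}=q^2\bigl((s-\delta)\ell+(n-2)B\bigr).
\]
The sums over $B_{-j}$ follow by exchanging $a$ and~$b$. Moreover,
\[
 \sum_{j,k\geq0}\lambda^{j+k}B_{j-k}=\frac{q(p\ell+B)+q(pr+B)-B}{1-\lambda^2}=q^2\bigl(z(\ell+r)+B\bigr).
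\]
Take a factor $q$ out of each outer row and column. Since $\lambda^2q^4=x^2$, we obtain
\[
 E=x^{2n}\begin{vmatrix}
 z(\ell+r)+B & p\ell+B & q\ell-B & (s-\delta)\ell+(n-2)B\\
 pr+B & B & \frac{b-1}aB & q\ell-B\\
 qr-B & \frac{a-1}bB & B & p\ell+B\\
 (s-\varepsilon)r+(n-2)B & qr-B & pr+B & z(\ell+r)+B
 \end{vmatrix}.
\]
Expanding the determinant gives the claim.
\end{proof}

If $n\geq2$ and $ab=0$, the expression in Lemma~\ref{det} vanishes, because $\kappa=IJ=0$.
Hence $P$ is its sum over all $a,b\geq0$ with $n\geq2$.

\subsection{Too many tails}

The summand contains products of up to four binomial tails $I$ and~$J$, whereas $T$ will turn out
to contain one tail and $F$ none. What makes it possible to remove the others is that a tail changes
by a hypergeometric term under a shift. Pascal's rule gives
\begin{equation}\label{shift}
 \begin{aligned}
 I(a+1,b)&=I-bU,& J(a+1,b)&=J+bV,& I(a,b+1)&=I+aU,\\
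 U(a-1,b)&=\frac{aU}{p(n-1)},& V(a-1,b)&=\frac{aV}{q(n-1)}.
 \end{aligned}
\end{equation}
With $\theta=x\,\frac d{dx}$, so that $s\theta=x\,\frac d{dp}$, we also have
\begin{equation}\label{diff}
 s\,\theta I=eU,\qquad s\,\theta U=\delta U,\qquad s\,\theta V=\varepsilon V.
\end{equation}
For a polynomial $f(a,b)$, define the following sums over $a,b\geq0$ with $n\geq1$:
\[
 \<f>=\sum f\,IUV^2,\qquad [f]=\sum f\,U^2V^2,\qquad \dd f=\<n^3f>+\tfrac12f(0,0).
\]
Since $I,U\leq2^np^a$ and $J,V\leq2^np^b$, these and all later sums converge absolutely for small~$x$.
Note that $[f]$ is unchanged when $a$ and $b$ are exchanged in~$f$.

\section{A Telescoping Approach}

For a polynomial $f(a,b)$ with coefficients in $\mathbb Q(s)$, let $\bar f$ be the result of replacing
$s$ by $-s$ in the coefficients. This exchanges $p$ and $q$, negates $z$, and fixes~$x$. Put
$f^*(a,b)=\bar f(b,a)$.

\subsection{The certificate}

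Let $u=(1-x)(1-22x)/(6x)$ and
\begin{align*}
 k_{22}&=-\tfrac12(s^2a+1),\\
 k_{21}&=b\,(1+p^2s-2xz-p^2\varepsilon-s^2a)+\tfrac14qs(1+2x-2z^2)\,n,\\
 k_{20}&=q^2\Bigl(nb\bigl(q^4/s^2+pb\bigr)+n^2(b+pn)\bigl(\tfrac56s^2n+u\bigr)+\tfrac13s(1-7p^2)n^3\\
       &\qquad\quad+\bigl(p(z^2+\tfrac32-2x+u)-\tfrac1{24}s(19-10x-30z^2)\bigr)n^2\Bigr),\\
 k_{11}&=x\Bigl(nb\bigl(2z^2+2+x-\tfrac52b\bigr)+n^2\bigl((4-7x)b+\tfrac72xn+z^2-\tfrac12(1+5x)\bigr)\Bigr),\\
 k_{10}&=2xq(1-z)n^2b^2,\qquad\qquad k_{00}=-3x^2n^3b^3.
\end{align*}
With $\hat I=I(a+1,b)$ and $\hat J=J(a+1,b)$, define
\begin{align*}
 K(a,b)={}&k_{22}\hat I^2\hat J^2+k_{21}\hat I^2\hat JV-\bar k_{21}\hat I\hat J^2U
   +k_{20}\hat I^2V^2+\bar k_{20}\hat J^2U^2\\
  &+k_{11}\hat I\hat JUV+k_{10}\hat IUV^2-\bar k_{10}\hat JU^2V+k_{00}U^2V^2,
\end{align*}
and $K(-1,b)=0$. After substituting $\hat I=I-bU$ and $\hat J=J+bV$, the coefficients of $IUV^2$ and
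$U^2V^2$ in $K$ are
\begin{align*}
 \rho_1&=-2b^3k_{22}-b^2(2k_{21}+\bar k_{21})+b(k_{11}-2k_{20})+k_{10},\\
 \sigma_1&=b^4k_{22}+b^3(k_{21}+\bar k_{21})+b^2(k_{20}+\bar k_{20}-k_{11})-b(k_{10}+\bar k_{10})+k_{00}.
\end{align*}
Put $\rho=\rho_1-\rho_1^*+2(s+z)e^2$ and $\sigma=\sigma_1+\sigma_1^*+3e^3$.

\begin{lemma}\label{cert}
$P=2\<\rho>+[\sigma]+\frac1{24}\bigl(-15+30x+24x^2+6z^2+s(15+8x-29x^2-21z^2)\bigr)$.
\end{lemma}

\begin{proof}
We claim that, for $n\geq2$,
\begin{equation}\label{tele}
 \begin{aligned}
 E={}&K(a-1,b)-K(a,b)+K(b-1,a)-K(b,a)\\
    &+\rho\,IUV^2+\rho(b,a)JU^2V+\sigma\,U^2V^2.
 \end{aligned}
\end{equation}
By~\eqref{shift}, both sides are polynomials in $I,J,U,V$. For $a=0$ the rules~\eqref{shift} give
$K(-1,b)=k_{22}(-1,b)I^2J^2=0$, in agreement with our convention. We compare coefficients.
The coefficient of $I^2J^2$ is $s^2$ on both sides. With $w=b^2k_{22}+bk_{21}$, the coefficients of
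$I^2JV$, $I^2V^2$ and $IJUV$ agree because
\begin{align*}
 h_1&=\frac{a\,k_{21}(a-1,b)}{q(n-1)}-\frac{b\,k_{21}^*(a,b-1)}{p(n-1)}
      -2bk_{22}-k_{21}+2ak_{22}^*+k_{21}^*,\\
 h_2&=\frac{a^2k_{20}(a-1,b)}{q^2(n-1)^2}+\frac{b^2k_{20}^*(a,b-1)}{p^2(n-1)^2}-k_{20}-k_{20}^*-w-w^*,\\
 h_3&=\frac{a^2k_{11}(a-1,b)+b^2k_{11}^*(a,b-1)}{x(n-1)^2}-k_{11}-k_{11}^*+2(w+\bar w)+2(w+\bar w)^*.
\end{align*}
These are identities of rational functions in $a,b,s$, verified by expansion. For $IUV^2$ and
$U^2V^2$ we need
\[
 h_4=\frac{2e^2\bigl((1-z)a-(1+z)b\bigr)}{n-1}+2(s+z)e^2,\qquad -3e^2\kappa=-\frac{3e^3n}{n-1}+3e^3,
\]
which are immediate. The other three coefficients follow by exchanging $a$ and~$b$.

Now sum~\eqref{tele} over $n\geq2$. The first line telescopes to $2K(0,1)+2K(1,0)$. The parts of this
that have degree at most one in $I,J$ supply the terms with $n=1$ in $2\<\rho>+[\sigma]$. What remains is
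$2p^2\bigl(w(0,1)+k_{20}(0,1)+\bar k_{20}(1,0)\bigr)$, which is the last term in the lemma.
\end{proof}

\subsection{Reducing the remaining sums}\label{rules}

Put $\alpha=xq$ and $\beta=xp$. Shifting a summation index and using~\eqref{shift} gives, for every
polynomial $g$,
\begin{align}
 [a^4g(a-1,b)]&=x^2\bigl([n^4g]+g(0,0)\bigr),\label{r4}\\
 \<a^3g(a-1,b)>&=\alpha\bigl(\dd g-[bn^3g]-\tfrac12g(0,0)\bigr),\label{ra}\\
 \<b^3g(a,b-1)>&=\beta\bigl(\dd g+[an^3g]+\tfrac12g(0,0)\bigr).\label{rb}
\end{align}
Write $F_j=(\theta/2)^jF$. Then $[n^4]=F_0-1$, $[n^5]=F_1$ and $[n^6]=F_2$.
Symmetrizing~\eqref{r4} for $g=1,n,b,b^2$ yields
\begin{equation}\label{quartic}
 \begin{aligned}
 {}[a^4+b^4]&=2x^2F_0,& 10[n^3e]&=(3-8x^2)F_1-6x^2F_0,\\
 2[e^3]&=[n^2e^2]+2x^2[n^4e]-x^2F_2,\quad& 10[ne^2]&=(1-6x^2)F_1-2x^2F_0.
 \end{aligned}
\end{equation}
The sums $[n^4e]$ and $[n^2e^2]$ arise by applying $\theta/2$ to $[n^3e]$ and $[ne^2]$.

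Next let $\tau=2\dd1$. Vandermonde's identity and $\sum_j\binom{2j}{j+k}x^j=\lambda^{|k|}/s$ give
\[
 s\sum_{j\geq0}\binom{n+2j}{a+j}x^j=\sum_k\binom nk\lambda^{|k-a|}=(\ell+ac)+(r+bc)-nc=\ell+r.
\]
Multiplying by $\binom na^3x^{2n}$ and summing shows that $\tau=sT$.

\begin{lemma}\label{cubic}
With $\Xi=2F_1+F_0-2[n^3e]$ we have
\begin{align}
 3xs\dd n&=(2+x)\dd d-xs\tau+x\,\Xi,\label{c1}\\
 2\dd d&=xs(\theta+1)\tau-x(\theta+1)F,\label{c2}\\
 18\,\theta\<n^2d>&=(2+28x)\dd d/x-(1+2x)T+\Xi+6x(F_1+F_0).\label{c3}
\end{align}
Moreover, if $\mathcal L=\theta^2-x(3\theta^2+3\theta+1)+3x^2(\theta+1)^2-28x^3(\theta+1)(\theta+2)$, then
\begin{equation}\label{odeT}
 \begin{aligned}
 10s\,\mathcal L(sT)={}&s^2(21-22x+224x^2-448x^3)F_2-2x(23-167x+928x^2-1792x^3)F_1\\
   &-2x(5-44x+318x^2-840x^3)F_0.
 \end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{ra} and \eqref{rb} to the right-hand sides of the identities
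\[
 n^3d=a^3(a+2b)-b^3(2a+b),\quad 3n^2d^2=4n(a^3+b^3)-n^4,\quad n^3e=a^3b(a+3b)+ab^3(3a+b).
\]
The first one gives~\eqref{c1}. By~\eqref{diff}, for $f$ with constant coefficients,
\begin{equation}\label{theta}
 s\,\theta\<f>=[ef]+\tfrac12\<(3sn-d)f>.
\end{equation}
Taking $f=n^3$ and using~\eqref{c1} gives~\eqref{c2}. The second identity gives
\[
 3\<n^2d^2>=-s^2\dd n+2x\tau-2xs(F_1+F_0).
\]
Together with \eqref{c1} and the case $f=n^2d$ of~\eqref{theta}, this is~\eqref{c3}.

Finally, the first identity multiplied by $n$ and by $d$, and the third identity, give
\begin{align*}
 (2+x)\dd{nd}-3xs\dd{n^2}&=2xs\dd n+2\dd d-x[2n^6-2n^4e+n^5],\\
 (2+x)\dd{d^2}-3xs\dd{nd}&=xs\dd d+3x\dd n+x\tau+xs\bigl([n^3d^2(2n+1)]-\Xi\bigr),\\
 s^2\dd{n^2}+6xs\dd{nd}-(1+2x)\dd{d^2}&=2x\dd{n-sd}-2xs[n^3(3a^3+3b^3+ne+a^2+b^2)].
\end{align*}
Multiply these by $3s$, $-s^2$ and $9x$ and add them. The left-hand side becomes
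$2(1+x+7x^2)\dd{3snd-d^2}$, which equals $4(1+x+7x^2)s\,\theta\dd d$ by~\eqref{theta}.
Inserting \eqref{c1}, \eqref{c2} and~\eqref{quartic} gives~\eqref{odeT}.
\end{proof}

\subsection{Proof of the explicit formula}

To apply \eqref{ra} and \eqref{rb} to $\rho$, we write
\[
 \rho=\tfrac34s^2n^2d+n^3\rho_0+\Omega-\Omega^*,\qquad \Omega=b^3G+(b^3-\beta n^3)\Gamma,
\]
which is a polynomial identity with
\begin{align*}
 \Gamma&=-\tfrac53s\bigl((q^2b-p^2a)(2a+b)+(1-x)a(3a+b)\bigr),\\
 G&=\bigl(\tfrac12(26x-5)+s(\tfrac12+x+4z^2)\bigr)b+\bigl(\tfrac12(5-30x)-\tfrac16s(5+13x+36z^2+4u)\bigr)n\\
  &\quad-\tfrac12-6x+\tfrac1{12}s(10x+2z^2-15),\\
 \rho_0&=\bigl((1-2x)u+\tfrac16(3-61x+49x^2)\bigr)d+s\bigl(z^2-\tfrac13u+\tfrac16(6x^2+31x-1)\bigr)n\\
  &\quad+\tfrac1{24}s(6+6x-29x^2-43z^2).
\end{align*}
Let $X(a,b)=\beta\,(G+\Gamma)(a,b+1)$ and $Y=X-\beta\Gamma$. Then \eqref{ra} and \eqref{rb} say that
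\[
 \<\Omega-\Omega^*>=\dd{Y-Y^*}+[an^3(X+\bar X)]+\tfrac12(X+\bar X)(0,0).
\]
The polynomial $A=\rho_0+Y-Y^*$ is linear:
\[
 A=\frac{1-22x+16x^2-37x^3}{6x}\,d-\frac{1-18x-84x^2-25x^3}{18x}\,sn+\frac{5+62x+101x^2-81z^2}{36}\,s.
\]
After symmetrizing $\sigma+2an^3(X+\bar X)$ in $a$ and $b$, Lemma~\ref{cert} becomes
\begin{equation}\label{mid}
 P=\frac{\varphi_3}{24}-\frac{\varphi_2}4-\varphi_1+s^2Z+2\dd A+[\Sigma]+\frac{53-336x-126x^2-188x^3}{72}F,
\end{equation}
where $Z=\frac32\<n^2d>-\frac52[n^2e]$ and
\begin{align*}
 \Sigma={}&\frac{5-15x-48x^2+40x^3}6\,n^6-\frac{15-50x-94x^2}6\,n^4e+3e^3
   +\frac{3-64x+54x^2-90x^3+16x^4}{18x}\,n^5\\
  &-\frac{3-60x+82x^2-136x^3}{6x}\,n^3e+\frac{9-38x}2\,ne^2+\frac{1+8x}2\,(a^4+b^4).
\end{align*}
Now $[\Sigma]$ is given by~\eqref{quartic}, and $\dd A$ by \eqref{c1} and~\eqref{c2}. Furthermore,
\[
 60Z=W+\tfrac{83}2+5(1-4x)(1+14x)T-\tfrac12(93+110x-248x^2)F.
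\]
Indeed, both sides vanish at $x=0$, and they have the same derivative by \eqref{c2}, \eqref{c3},
\eqref{quartic} and $\theta[n^2e]=2[n^3e]$. Substituting these three evaluations into~\eqref{mid}
gives the formula of Theorem~\ref{closed}.\qed

As a check, $F=1+2x^2+18x^4+\cdots$, $T=1+2x+8x^2+26x^3+\cdots$ and $W=-5x+19x^2+50x^3+\cdots$.
On continuing these expansions, all terms of the formula below $x^8$ cancel, and it gives
$P=x^8+12x^9+94x^{10}+\cdots$.

\subsection{Proof of the conjectures}\label{proofconj}

By Franel's recurrence for $\sum_k\binom nk^4$~\cite{franel}, the series $F$ is annihilated by
\[
 \vartheta^3-2x^2(2\vartheta+1)(3\vartheta^2+3\vartheta+1)-4x^4(\vartheta+1)(4\vartheta+3)(4\vartheta+5),
 \qquad\vartheta=\theta/2.
\]
This operator has the exponents $0,0,0$ at $0$, the exponents $0,\frac12,1$ at $\pm\frac14$ and
$\pm\frac i2$, and the exponents $\frac32,2,\frac52$ at~$\infty$. The operator $\mathcal L$ has the
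exponents $0,0$ at $0$, at $\frac14$ and at the roots of $1+x+7x^2$, and the exponents $1,2$ at~$\infty$.

Franel's equation, equation~\eqref{odeT} and the equation for $W'$ form a linear system with rational
coefficients and regular singular points. Its space $\mathcal S$ of local solutions $(F,T,W)$ has
dimension~6 and contains $(0,0,1)$, which $\Phi$ maps to $18\varphi_1$. All branches of $P$ lie in the
span of $\Phi(\mathcal S)$, $\varphi_2$ and~$\varphi_3$. So $P$ satisfies some Fuchsian equation of order
at most~8, and it remains to identify it.

We quote the following facts from~\cite{gj2} about the operator $M=\sum_{k=0}^8M_k(x)(d/dx)^k$
conjectured there for~$P$.
\begin{itemize}
 \item[(a)] The polynomial $M_k$ has degree at most $31+k$. It is divisible by $(1-4x)^k$, and by $x^{k-4}$
   if $k\geq4$. Also, $M_8$ is divisible by $\Delta=(1+4x)(1+4x^2)(1+x+7x^2)$.
 \item[(b)] $M\varphi_1=M\varphi_2=M\varphi_3=0$.
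 \item[(c)] The conjectured equation reproduces the enumeration up to perimeter~$800$.
   In particular, $MP=O(x^{397})$.
\end{itemize}
The next lemma is a multiplicity estimate of the classical kind that rests on a Wronskian, compare~\cite{bb}.

\begin{lemma}\label{zero}
If an operator $M$ satisfies \textup{(a)}, \textup{(b)} and $MP=O(x^{258})$, then $MP=0$.
\end{lemma}

\begin{proof}
Suppose that $MP\neq0$ has order $\nu$ at~$0$. By~(b), the space $M\Phi(\mathcal S)$ contains $MP$ and has
dimension $m\leq5$. It is stable under monodromy, so the Wronskian of a basis is a product of powers
of linear polynomials. Its degree at infinity is therefore the sum of its orders at all finite points.
We estimate these orders. Factors that are powers of logarithms do not affect the result and are omitted.

At $0$, every solution has $F,T,W=O(1)$. Hence $\Phi=O(x^{-1})$ and $M\Phi=O(x^{-5})$. Taking $MP$ as
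one of the basis elements, we see that the Wronskian has order at least $\nu-5(m-1)-\binom m2$.

At $\frac14$, equation~\eqref{odeT} gives $\mathcal L(sT)=O(s^{-2})$, so $sT=O(1)$. Thus $\Phi$ and $M\Phi$ are
$O(s^{-1})$, and the Wronskian has order at least $-\frac m2-\binom m2$.

At each of the five roots $x_0$ of $\Delta$, the solutions that are holomorphic form a hyperplane
in~$\mathcal S$. For the others, $\Phi=O((x-x_0)^{-1/2})$. Here we use that the coefficient of $F''$ in
$\Phi$ vanishes at $-\frac14$ and $\pm\frac i2$, and that of $T'$ at the other two roots. As $M_8(x_0)=0$,
we get $M\Phi=O((x-x_0)^{-15/2})$. All basis elements but one can be chosen holomorphic, so the
Wronskian has order at least $-\frac{15}2-(m-1)$.

At every other finite point the Wronskian is holomorphic. At infinity we have $F=O(x^{-3/2})$, hence
$\mathcal L(sT)=O(x^2)$, $T=O(x^{-3/2})$ and $W=O(x^{1/2})$. So $\Phi=O(x^{5/2})$ and $M\Phi=O(x^{67/2})$,
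and the Wronskian has degree at most $\frac{67}2m-\binom m2$.

Altogether, $\nu\leq44m+\binom m2+\frac{55}2<258$, a contradiction.
\end{proof}

By (c) and Lemma~\ref{zero}, $MP=0$. Assis, van Hoeij and Maillard showed, by computing with the
conjectured operators, that their series solutions $\tilde P,\tilde Q,\tilde R$ satisfy
\[
 \tilde P+\tilde Q=\frac{x^2}2-\frac{x^2}{2s}+\frac{x^3}{s^2},\qquad \tilde R=2\tilde Q+\frac{2x}s-2x,
\]
see~\cite[\S3.1]{ahm}. The true series satisfy the same relations, by Theorem~\ref{closed} and the
formula for $R$ in the introduction. Since $\tilde P=P$, we conclude that $\tilde Q=Q$ and $\tilde R=R$.
This proves Theorem~\ref{conj}.\qed

\subsection{The two constants}

Only one more connection constant is needed for Theorem~\ref{asy}. Let $\omega=2/(\sqrt3\,\pi)$.

\begin{lemma}\label{conn}
As $x\uparrow\frac14$, we have $\tau=\omega\log\dfrac{27(2-\sqrt3)}{4s^2}+o(1)$.
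\end{lemma}

\begin{proof}
We compare $\tau=1+\sum_{n\geq1}\binom na^3\alpha^a\beta^b\cdot2I$ with
\[
 H=\sum_{a,b\geq0}\binom na^3\alpha^a\beta^b
  =\frac1{1-x}\,{}_2F_1\Bigl(\frac13,\frac23;1;\frac{27x^3}{(1-x)^3}\Bigr).
\]
This evaluation is a classical identity of MacMahon, applied with $\alpha+\beta=x$ and $\alpha\beta=x^3$.
The argument of ${}_2F_1$ is $1-4s^2+O(s^4)$. Gauss's logarithmic expansion at~$1$ thus gives
$H=\omega\log\bigl(27/(4s^2)\bigr)+o(1)$.

Write $H-\tau=\sum_{n\geq1}H_n\,\mathbb E_n(1-2I)$. Here $H_n$ is the part of $H$ with $a+b=n$, and
$\mathbb E_n$ is the average with respect to its terms. Up to the factor
$(\alpha^{1/3}+\beta^{1/3})^{3n}=(1-\frac43s^2+O(s^4))^n$, these terms are the cubes of binomial probabilities
with parameter $\frac12+\frac s6+O(s^3)$. Let $s\to0$ with $ns^2\to y>0$. By the local limit theorem,
$nH_n\to\omega\exp(-4y/3)$, and $d/\sqrt n$ becomes normal with mean $\sqrt y/3$ and variance~$\frac13$.
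By the central limit theorem, $1-2I$ is asymptotically
$\operatorname{erf}\bigl((d/\sqrt n+\sqrt y)/\sqrt2\bigr)$. Hence
$\mathbb E_n(1-2I)\to\operatorname{erf}\sqrt{2y/3}$.

For small $s$ we have, uniformly in $n$, the bounds $H_n=O(n^{-1}\exp(-ns^2))$ and
$\mathbb E_n(1-2I)=O(s\sqrt n)$. For the second bound, note that the average vanishes at $s=0$ by symmetry.
Its derivative in $s$ is $O(\sqrt n)$, because $\partial_pI$ and the standard deviation of $d$ are.
Dominated convergence now gives
\[
 H-\tau\to\omega\int_0^\infty\exp(-4y/3)\operatorname{erf}\sqrt{2y/3}\;\frac{dy}y=\omega\log(2+\sqrt3).
\]
The integral is the case $k=1/\sqrt2$ of
$\int_0^\infty\exp(-t)\operatorname{erf}(k\sqrt t)\,dt/t=2\operatorname{arsinh}k$, which follows by
differentiating in~$k$.
\end{proof}

By Section~\ref{proofconj}, $P$ is analytic in a disk of radius greater than $\frac14$ slit at $\pm\frac14$.
Near $\frac14$, the function $\tau$ is a polynomial in $\log s$ whose coefficients are convergent Laurent series
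in~$s$. So the error in Lemma~\ref{conn} is $O(s\log^ks)$ for some $k$, and the expansion may be
differentiated. From $\sum_k\binom nk^4\sim\sqrt2\,16^n/(\pi n)^{3/2}$ we get
$F=F(\frac14)-\frac4\pi s+O(s^2)$. Theorem~\ref{closed} then yields
\[
 P=\frac{x^3}{1-4x}+\frac1s\Bigl(\frac{11}{192}-\frac{29}{48\pi}
   -\frac{3\sqrt3}{32\pi}\Bigl(\log\frac{27(2-\sqrt3)}{4s^2}-6\Bigr)\Bigr)+o(1/s).
\]
At $-\frac14$, equation~\eqref{odeT} shows that the coefficient of $\sqrt{1+4x}$ in $T$ is half of that in~$F$.
The terms of order $(1+4x)^{-1/2}$ in $\Phi$ that come from $T'$, $F''$ and $F'$ are then in the ratio
$-6175:-315:6490$, so they cancel. Singularity analysis~\cite[Ch.~VI]{fs} gives the first formula of
Theorem~\ref{asy}. The second follows from the relations between $P$, $Q$ and~$R$.\qed

\section{Conclusion}

The equations of Guttmann and Jensen are correct, and so are the hypergeometric expressions that were
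derived from them in~\cite{ahm}. Theorem~\ref{closed} also accounts for their singularities. The points
$-\frac14$ and $\pm\frac i2$ come from the fourth powers of binomial coefficients in~$F$, and the roots of
$1+x+7x^2$ come from the third powers in~$T$.

Two natural questions remain. One is the analogue of Theorem~\ref{closed} with separate weights for
horizontal and vertical steps. The other is the enumeration of staircase polygons with two or more holes.
There, several holes may be cut by the same antidiagonal, and a single $4\times4$ determinant no longer
describes the polygon.

\end{document}
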